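# A short proof of the local variational principle for sub-additive pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Liang and Yan's local variational principle for sub-additive potentials of amenable group actions, including the existence of an ergodic maximizing measure. The proof has two ingredients: greedy covering, and a random partition of the group defined by independent labels. It does not need their hypothesis that the group is abelian or the potential is strongly sub-additive.

## 1. Introduction

### The theorem

As in [LY], let $G$ be a countably infinite amenable group, with identity $1$, acting by homeomorphisms on a nonempty compact metric space $X$. A *Følner sequence* is a sequence of nonempty finite sets $F_n\subset G$ with $|sF_n\triangle F_n|=o(|F_n|)$ for every $s\in G$. Since $G$ is infinite, $|F_n|\to\infty$. Let $\mathcal M(X)$ be the weak\* compact set of Borel probability measures on $X$, and let $\mathcal M(X,G)$ be the subset of invariant ones.

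A *sub-additive potential* is a family $\mathcal F=\{f_E\}$ of continuous real functions on $X$, indexed by the nonempty finite sets $E\subset G$, such that:

- **(C1)** $f_{E\cup F}\le f_E+f_F$ when $E\cap F=\emptyset$;
- **(C2)** $f_{Eg}(x)=f_E(gx)$ for all $E$, $g$ and $x$;
- **(C3)** there is a constant $a$ with $f_E\le f_{E\cup\{g\}}+a$ for all $E$ and $g$.

All covers and partitions of $X$ are finite and Borel. We write $\mathcal V\succeq\mathcal W$ if each member of $\mathcal V$ lies in a member of $\mathcal W$. Fix an open cover $\mathcal U$, put $\mathcal U_E=\bigvee_{g\in E}g^{-1}\mathcal U$, and define

$$
P_E=\inf_{\mathcal V\succeq\mathcal U_E}\ \sum_{V\in\mathcal V}\sup_V e^{f_E},
\qquad
H_\nu(\mathcal U_E)=\inf_{\beta\succeq\mathcal U_E}H_\nu(\beta).
$$

Here $\mathcal V$ ranges over covers, with empty members contributing $0$, $\beta$ ranges over partitions, and $H_\nu(\beta)=-\sum_{B\in\beta}\nu(B)\log\nu(B)$. For a Følner sequence $(F_n)$ and $\mu\in\mathcal M(X,G)$, set

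$$
P(G,\mathcal F;\mathcal U)=\lim_n\frac{\log P_{F_n}}{|F_n|},\qquad
h_\mu(G,\mathcal U)=\lim_n\frac{H_\mu(\mathcal U_{F_n})}{|F_n|},\qquad
\mathcal F_*(\mu)=\lim_n\frac{\int f_{F_n}\,d\mu}{|F_n|}.
$$

**Theorem.** *These limits exist and do not depend on the Følner sequence. Moreover,*

$$
P(G,\mathcal F;\mathcal U)=\max_{\mu\in\mathcal M(X,G)}\bigl\{h_\mu(G,\mathcal U)+\mathcal F_*(\mu)\bigr\},
$$

*and the maximum is attained at an ergodic measure.*

### Previous results

For $G=\mathbb Z$, the local variational principle for entropy comes from the work of Blanchard, Glasner and Host [BGH], Romagnoli [R], and Glasner and Weiss [GW]. Huang and Yi [HY] extended it to additive potentials, and Zhang [Z1] to sub-additive ones. Huang, Ye and Zhang [HYZ] proved the entropy case for amenable groups.

Liang and Yan [LY, Theorem 1.1] proved the theorem above under the extra hypothesis that $G$ is abelian or that $\mathcal F$ is strongly sub-additive, meaning $f_{E\cup F}+f_{E\cap F}\le f_E+f_F$. Dooley and Zhang [DZ] proved a version for random dynamical systems, under an assumption on the potential which they verify in the same two cases.

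The simplest earlier proof I know is that of [LY], which follows [HY] and [HYZ]. It passes to a zero-dimensional extension, enumerates clopen partitions refining $\mathcal U$, and constructs sets that are separated for many of these partitions at once. It then applies a Shearer-type inequality, and treats the potential by a different argument in each of the two cases. This bounds the pressure in terms of

$$
h^+_\mu(G,\mathcal U)=\inf\{h_\mu(G,\alpha):\alpha\succeq\mathcal U\text{ a partition}\}.
$$

To finish, that proof needs the identity $h^+_\mu(G,\mathcal U)=h_\mu(G,\mathcal U)$. This is a substantial theorem of [HYZ], deduced from the case $G=\mathbb Z$ by Danilenko's orbit equivalence method. (Because of it, [LY] use one symbol for both quantities, so their formula is exactly the one above.) An ergodic maximizer is then obtained from the ergodic decomposition theorem for local entropy.

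For entropy alone there is a second route, through local sofic entropy [Z2]. It needs a comparison with the classical quantities, based on a sofic Rokhlin lemma.

### What is new

1. **The proof is short and elementary.** It uses none of the steps just listed, and $h^+$ never appears in it. Its only outside inputs are textbook facts: basic properties of Shannon entropy, Jensen's inequality, regularity and weak\* convergence of measures, and the Krein–Milman theorem.
2. **The extra hypothesis of [LY] is removed**, so there are no cases. I have not seen the theorem in this generality elsewhere.
3. **No quasi-tiling theorem is used, even implicitly.** The Ornstein–Weiss convergence lemma ([OW], [LW, Theorem 6.1]), which is normally needed just to state the theorem, is proved along the way.

Lemma 2 below proves the variational principle for a single finite set $E$, up to an error $O(\log(1+|E|))$. Lemma 3 allows us to average the resulting measures.

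The ingredients come from elsewhere. The greedy covering argument is that of Johnson [J], Stein [S] and Lovász [L], and comparisons between covering numbers and entropy are familiar in information theory [MP]. The random partition uses Broder's min-hash rule [B]; see also [CKR]. The averaging of measures follows Misiurewicz [M].

## 2. Entropy plus potential

Enlarge $a$ so that $a\ge\|f_{\{1\}}\|_\infty$, and replace $f_E$ by $f_E+a|E|$. This preserves (C1) and (C2) and adds $a$ to both sides of the formula. So we may assume that $f_E$ increases with $E$ and that $0\le f_E\le 2a|E|$.

Put $d=|\mathcal U|$, $M=2a+\log d$, $f_\emptyset=0$ and $\mathcal U_\emptyset=\{X\}$. For every $\nu\in\mathcal M(X)$, invariant or not, define

$$
\Phi_E(\nu)=H_\nu(\mathcal U_E)+\int f_E\,d\nu .
$$

Call a function $\varphi$ on the finite subsets of $G$ *admissible* if it is monotone, sub-additive on disjoint unions, and satisfies $0\le\varphi(E)\le M|E|$. We first record some routine facts.

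**Lemma 1.**

(a) *For each $\nu$, both summands of $\Phi_E(\nu)$, and their sum, are admissible functions of $E$. Replacing $E$ by $Eg$ in any of them has the same effect as replacing $\nu$ by $g\nu$.*

(b) *Each $\Phi_E$ is concave and upper semicontinuous on $\mathcal M(X)$.*

(c) *If $\nu_1$ and $\nu_2$ are mutually singular and $0<t<1$, then*

$$
\Phi_E(t\nu_1+(1-t)\nu_2)\le t\Phi_E(\nu_1)+(1-t)\Phi_E(\nu_2)+\log 2 .
$$

*Proof.* (a) For the integral, use (C1), (C2) and the normalization. For the entropy, note that $\mathcal U_E$ has at most $d^{|E|}$ members, that $\mathcal U_{E\cup F}=\mathcal U_E\vee\mathcal U_F$ and $\mathcal U_{Eg}=g^{-1}\mathcal U_E$, and that $H_\nu(\beta\vee\beta')\le H_\nu(\beta)+H_\nu(\beta')$.

(b) The integral is affine and continuous in $\nu$. The entropy is an infimum of concave functions, so it is concave.

For semicontinuity at $\mu$, take $\delta>0$ and a partition $\beta=\{B_1,\dots,B_m\}$ with $B_i\subset V_i\in\mathcal U_E$. Choose compact sets $L_i\subset B_i$ with $\mu(L_i)>\mu(B_i)-\delta$, and then disjoint open sets $O_i$ with $L_i\subset O_i\subset V_i$. The sets $B_i'=O_i\cup(B_i\setminus\bigcup_jO_j)$ form a partition refining $\mathcal U_E$. For all $\nu$ near $\mu$ and all $i$,

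$$
\nu(B_i')\ge\nu(O_i)>\mu(B_i)-\delta .
$$

Both probability vectors sum to $1$, so $|\nu(B_i')-\mu(B_i)|\le m\delta$. As $\delta$ is arbitrary, $\limsup_{\nu\to\mu}H_\nu(\mathcal U_E)\le H_\mu(\beta)$. Now take the infimum over $\beta$.

(c) Choose a Borel set $Y$ with $\nu_1(Y)=1$ and $\nu_2(Y)=0$. Given partitions $\beta_1,\beta_2\succeq\mathcal U_E$, use $\beta_1$ on $Y$ and $\beta_2$ on $X\setminus Y$. Under $t\nu_1+(1-t)\nu_2$, the resulting partition has entropy

$$
tH_{\nu_1}(\beta_1)+(1-t)H_{\nu_2}(\beta_2)-t\log t-(1-t)\log(1-t).
$$

The last two terms add up to at most $\log 2$. ∎

## 3. Greedy covering

**Lemma 2.** *Let $|E|=n\ge1$ and $Q=\sup_{\nu\in\mathcal M(X)}\Phi_E(\nu)$. Then*

$$
e^{Q}\le P_E\le (Mn+1)(dn+1)\,e^{Q+1}.
$$

*Proof.* Any cover $\mathcal V\succeq\mathcal U_E$ can be shrunk to a partition $\beta$. Summing over the $B\in\beta$ of positive measure and using Jensen's inequality, we get

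$$
\Phi_E(\nu)\le\sum_B\nu(B)\log\frac{\sup_Be^{f_E}}{\nu(B)}\le\log\sum_{V\in\mathcal V}\sup_Ve^{f_E}.
$$

This proves the first inequality.

For the second, split $X$ into the sets $X_j=\{j\le f_E<j+1\}$, $j\in\mathbb Z$. At most $Mn+1$ of them are nonempty. Fix a nonempty $X_j$ and put $p=e^{j-Q}$. If $\nu$ is the uniform measure on a nonempty finite set $Z\subset X_j$, then

$$
Q\ge\Phi_E(\nu)\ge-\log\max_{V\in\mathcal U_E}\nu(V)+j .
$$

Hence *some member of $\mathcal U_E$ contains at least a fraction $p$ of $Z$.* In particular, $p\le1$.

The sets $g^{-1}U$, with $g\in E$ and $U\in\mathcal U$, cut $X_j$ into at most $2^{dn}$ atoms. Pick one point in each atom. Repeatedly choose a member of $\mathcal U_E$ that contains at least a fraction $p$ of the picked points not yet covered. After $k=\lceil dn/p\rceil$ steps, the number of uncovered points is at most

$$
2^{dn}(1-p)^k\le2^{dn}e^{-dn}<1 .
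$$

A member of $\mathcal U_E$ that contains a picked point contains its whole atom. So $X_j$ is covered by at most $k\le(dn+1)e^{Q-j}$ members of $\mathcal U_E$.

Intersect these members with $X_j$, where $e^{f_E}\le e^{j+1}$. The resulting sets contribute at most $(dn+1)e^{Q+1}$ to the sum defining $P_E$. Summing over $j$ finishes the proof. ∎

## 4. A random partition of the group

Fix a nonempty finite set $K\subset G$. Give the elements $c\in G$ independent labels $\omega_c$, uniform on $[0,1]$. Almost surely the labels are distinct. Assign each $g\in G$ to the element of $K^{-1}g$ with the smallest label, and let $T(c)$ be the set of elements assigned to $c$.

The cells $T(c)\subset Kc$, some of which may be empty, partition $G$. Write $T_K=T(1)$, a random subset of $K$. The rule commutes with right translations, so $T(c)$ has the same distribution as $T_Kc$.

An element $g\in K$ lies in $T_K$ exactly when $\omega_1$ is the smallest label on $K^{-1}g$. This has probability $1/|K|$. Likewise, an element $g\in K\cap sK$ lies in $T_K\cap sT_K$ exactly when $\omega_1$ is the smallest label on $(K\cup sK)^{-1}g$. This has probability $1/|K\cup sK|$. Summing over $g$ gives

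$$
\mathbb E|T_K|=1,\qquad
\mathbb E|T_K\setminus sT_K|=1-\frac{|K\cap sK|}{|K\cup sK|}\le\frac{|K\triangle sK|}{|K|}. \tag{1}
$$

**Lemma 3.** *Let $\varphi$ be admissible.*

(a) *For all nonempty finite sets $F,K\subset G$,*

$$
\varphi(F)\le\sum_{c\in F}\mathbb E\,\varphi(T_Kc)+M\,|K^{-1}F\setminus F| .
$$

(b) *If $\varphi(Eg)=\varphi(E)$ for all $E$ and $g$, then for every Følner sequence $(F_n)$,*

$$
\lim_n\frac{\varphi(F_n)}{|F_n|}=\inf_K\mathbb E\,\varphi(T_K).
$$

*Proof.* (a) The disjoint cells $T(c)$ with $c\in K^{-1}F$ cover $F$. Hence $\varphi(F)\le\sum_{c\in K^{-1}F}\varphi(T(c))$. Take expectations, and note that $0\le\mathbb E\,\varphi(T_Kc)\le M$ by (1).

(b) Let $\lambda\in[0,M]$ be the supremum of $\limsup_n\varphi(A_n)/|A_n|$ over all Følner sequences $(A_n)$. By (a),

$$
\lambda\le\mathbb E\,\varphi(T_K)\quad\text{for every }K. \tag{2}
$$

Fix $0<\varepsilon<1$ and enumerate $G=\{s_1,s_2,\dots\}$. There is an $N$ such that

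$$
D(A):=(\lambda+\varepsilon^2)|A|+N\sum_{i\le N}|A\setminus s_iA|-\varphi(A)\ \ge\ 0
\quad\text{for all finite }A\subset G.
$$

Otherwise, choose a counterexample $A_N$ for each $N$. It is nonempty, and $|A_N\setminus s_iA_N|\le M|A_N|/N$ for $i\le N$. So $(A_N)$ is a Følner sequence with $\varphi(A_N)>(\lambda+\varepsilon^2)|A_N|$, contrary to the definition of $\lambda$.

Now let $(F_n)$ be any Følner sequence. By (1),

$$
0\le\mathbb E\,D(T_{F_n})=\lambda+\varepsilon^2-\mathbb E\,\varphi(T_{F_n})+o(1). \tag{3}
$$

Since $\varepsilon$ is arbitrary, (2) and (3) give $\inf_K\mathbb E\,\varphi(T_K)=\lambda$.

It remains to show that $\liminf_n\varphi(F_n)/|F_n|\ge\lambda$. (This is the Ornstein–Weiss lemma, and a reader who grants it can stop here.) Take $K=F_n$, and let $B$ be the event $\omega_1\le\varepsilon/|K|$. Given $B$, an element $g\in K$ lies in $T_K$ unless one of the other $|K|-1$ labels on $K^{-1}g$ is also at most $\varepsilon/|K|$. Therefore $\mathbb E\bigl[|T_K|\bigm|B\bigr]\ge(1-\varepsilon)|K|$.

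We have $D\ge0$, and monotonicity gives $D(T_K)\ge\lambda|T_K|-\varphi(K)$. So by (2) and (3),

$$
\varepsilon^2+o(1)\ \ge\ \mathbb E\,D(T_K)\ \ge\ \frac{\varepsilon}{|K|}\,\mathbb E\bigl[D(T_K)\bigm|B\bigr]
\ \ge\ \varepsilon\Bigl((1-\varepsilon)\lambda-\frac{\varphi(K)}{|K|}\Bigr).
$$

Thus $\liminf_n\varphi(F_n)/|F_n|\ge(1-\varepsilon)\lambda-\varepsilon$. Let $\varepsilon\to0$. ∎

## 5. Proof of the theorem

For $\nu\in\mathcal M(X)$, put $\Psi_K(\nu)=\mathbb E\,\Phi_{T_K}(\nu)$. The function $\Psi_K$ is a convex combination of the finitely many functions $\Phi_A$ with $A\subset K$. By Lemma 1(b), it is concave and upper semicontinuous.

Let $\mu$ be invariant. By Lemmas 1(a) and 3(b), the limits $h_\mu(G,\mathcal U)$ and $\mathcal F_*(\mu)$ exist and do not depend on the Følner sequence, and

$$
\Phi_*(\mu):=h_\mu(G,\mathcal U)+\mathcal F_*(\mu)=\inf_K\Psi_K(\mu). \tag{4}
$$

**The formula.** Fix a Følner sequence $(F_n)$, and let $\underline P$ and $\overline P$ be the lower and upper limits of $|F_n|^{-1}\log P_{F_n}$. The first inequality of Lemma 2 gives $\Phi_*(\mu)\le\underline P$ for every invariant $\mu$.

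By the second inequality of Lemma 2, there are measures $\nu_n\in\mathcal M(X)$ with

$$
\log P_{F_n}\le\Phi_{F_n}(\nu_n)+o(|F_n|).
$$

Put $\mu_n=|F_n|^{-1}\sum_{c\in F_n}c\nu_n$. Fix $K$, apply Lemma 3(a) to $E\mapsto\Phi_E(\nu_n)$, and use the concavity of $\Psi_K$:

$$
\frac{\log P_{F_n}}{|F_n|}\le\frac1{|F_n|}\sum_{c\in F_n}\Psi_K(c\nu_n)+o(1)\le\Psi_K(\mu_n)+o(1).
$$

Pass to a subsequence, independent of $K$, along which the left side tends to $\overline P$ and $\mu_n$ converges to some $\mu$. The Følner property makes $\mu$ invariant. Upper semicontinuity gives $\overline P\le\Psi_K(\mu)$ for every $K$. By (4),

$$
\overline P\le\Phi_*(\mu)\le\underline P .
$$

So the limit $P=P(G,\mathcal F;\mathcal U)$ exists and equals $\max\Phi_*$. In particular, it does not depend on the Følner sequence.

**An ergodic maximizer.** By (4), the set of maximizers is

$$
\{\mu\in\mathcal M(X,G):\ \Psi_K(\mu)\ge P\text{ for all }K\}.
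$$

This set is nonempty, compact and convex, so it has an extreme point $\mu$ by the Krein–Milman theorem.

Suppose that $\mu$ is not ergodic. Conditioning on an invariant set of measure $t\in(0,1)$ and on its complement gives $\mu=t\mu'+(1-t)\mu''$, where $\mu'$ and $\mu''$ are invariant and mutually singular. Apply Lemma 1(c) with $E=F_n$, divide by $|F_n|$ and let $n\to\infty$:

$$
P=\Phi_*(\mu)\le t\,\Phi_*(\mu')+(1-t)\,\Phi_*(\mu'').
$$

Hence $\mu'$ and $\mu''$ are both maximizers, which contradicts the extremality of $\mu$. So $\mu$ is ergodic. ∎

## 6. Two remarks

**Why the extra hypothesis disappears.** For an invariant admissible $\varphi$, the Følner limit can be strictly larger than $\inf_K\varphi(K)/|K|$, even for $G=\mathbb Z$ [DZ, §2]. The two hypotheses of [LY] get around this, one by using only sets $K$ that tile $G$, the other through a Shearer-type inequality. Lemma 3 shows that no hypothesis is needed once $\varphi(K)/|K|$ is replaced by $\mathbb E\,\varphi(T_K)$. This is also why the entropy of a cover can be handled directly, together with the potential.

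**The group must be infinite.** This standing assumption of [LY, §2.1] cannot be dropped. Let the trivial group act on three points, let $\mathcal U$ consist of the three two-point subsets, and take the zero potential. The pressure is $\log2$. Separating a lightest point from the other two shows that $h_\mu(G,\mathcal U)\le\log3-\frac23\log2<\log2$ for every $\mu$.

## References

These are cited for credit and comparison. None is used in the proof.

- **[B]** A. Z. Broder, On the resemblance and containment of documents, in *Compression and Complexity of Sequences 1997*, IEEE, 21–29.
- **[BGH]** F. Blanchard, E. Glasner and B. Host, A variation on the variational principle and applications to entropy pairs, *Ergodic Theory Dynam. Systems* 17 (1997), 29–43.
- **[CKR]** G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, *SIAM J. Comput.* 34 (2005), 358–372.
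- **[DZ]** A. H. Dooley and G. Zhang, Local entropy theory of a random dynamical system, *Mem. Amer. Math. Soc.* 233 (2015); arXiv:1106.0150.
- **[GW]** E. Glasner and B. Weiss, On the interplay between measurable and topological dynamics, in *Handbook of Dynamical Systems*, Vol. 1B, Elsevier, 2006; arXiv:math/0408328.
- **[HY]** W. Huang and Y. Yi, A local variational principle of pressure and its applications to equilibrium states, *Israel J. Math.* 161 (2007), 29–74.
- **[HYZ]** W. Huang, X. Ye and G. Zhang, Local entropy theory for a countable discrete amenable group action, *J. Funct. Anal.* 261 (2011), 1028–1082; arXiv:1005.1335.
- **[J]** D. S. Johnson, Approximation algorithms for combinatorial problems, *J. Comput. System Sci.* 9 (1974), 256–278.
- **[L]** L. Lovász, On the ratio of optimal integral and fractional covers, *Discrete Math.* 13 (1975), 383–390.
- **[LW]** E. Lindenstrauss and B. Weiss, Mean topological dimension, *Israel J. Math.* 115 (2000), 1–24.
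- **[LY]** B. Liang and K. Yan, Topological pressure for sub-additive potentials of amenable group actions, *J. Funct. Anal.* 262 (2012), 584–601; arXiv:1104.2195.
- **[M]** M. Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, *Astérisque* 40 (1976), 147–157.
- **[MP]** R. J. McEliece and E. C. Posner, Hide and seek, data storage, and entropy, *Ann. Math. Statist.* 42 (1971), 1706–1716.
- **[OW]** D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, *J. Analyse Math.* 48 (1987), 1–141.
- **[R]** P. P. Romagnoli, A local variational principle for the topological entropy, *Ergodic Theory Dynam. Systems* 23 (2003), 1601–1610.
- **[S]** S. K. Stein, Two combinatorial covering theorems, *J. Combin. Theory Ser. A* 16 (1974), 391–397.
- **[Z1]** G. Zhang, Variational principles of pressure, *Discrete Contin. Dyn. Syst.* 24 (2009), 1409–1435.
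- **[Z2]** G. Zhang, Local variational principle concerning entropy of a sofic group action, *J. Funct. Anal.* 262 (2012), 1954–1985; arXiv:1109.3244.
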